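\documentclass[aps,pra,preprint,showpacs,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Low-Lying Spectrum of Weakly Interacting Trapped Bosons
from Slow Rotation to the Single Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, with proofs, the low-lying spectrum of $N\gg1$ weakly
interacting trapped bosons for total angular momenta $L\le N$. For
$L\ll N$ the excitation energies from the yrast line are, to leading
order, the eigenvalues of $(27g/34)T^\dagger T$ with
$T=b_3^2+(4\sqrt2/3)b_2^3/\sqrt N$, where $g$ is the strength of the
contact repulsion and $b_2$ and $b_3$ annihilate quadrupole and
octupole quanta. The known spectrum $27gn(n-1)/34$ is the limit
$L\ll N^{1/3}$. At $L\sim N^{1/3}$ it crosses over to that of a
two-photon-driven Kerr oscillator, and for $N^{1/3}\ll L\ll N$ it
becomes a ladder with spacing $(36/17)gL^{3/2}/N^{1/2}$. At any fixed
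ratio $0<L/N\le1$ the intrinsic excitations are free bosons, whose
energies are $gN$ times the eigenvalues of an explicit tridiagonal
matrix.
\end{abstract}

\pacs{03.75.Kk, 03.75.Lm, 05.30.Jp}

\maketitle

The yrast line of a rotating system gives its least energy as a
function of the total angular momentum (AM). For $N$ bosons in a
harmonic trap, the part of this line with AM $L\le N$ describes the
entry of the first vortex into the condensate. The levels just above it
govern the stability of the rotating state. They are also difficult to
compute, because without interactions all ways of sharing the AM among
the particles have the same energy \cite{wilk,mot}.

The line itself is known exactly. Bertsch and Papenbrock \cite{bert}
found numerically that for a weak contact repulsion of strength $g$ and
$2\le L\le N$ it is $L\hbar\omega+gN(N-L/2-1)$, where $\omega$ is the
trap frequency. The eigenstates were established in
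Refs.~\cite{exact}, and Hussein and Vorov \cite{hv} proved that they
are the lowest ones. Mottelson \cite{mot} showed that at small $L$ the
AM is carried by nearly degenerate quadrupole and octupole quanta.

Nakajima and Ueda \cite{nu} discovered that $n$ octupole quanta cost
the energy $1.59\,gn(n-1)/2$. They also observed that the two kinds of
quanta begin to convert into each other while $L/N$ is still very
small, and left this effect open. The coefficient $27/17$ was then
derived in Refs.~\cite{un,kmr,bjm} for $N\to\infty$ with occupation
numbers of order one. At finite $L/N$, Kavoulakis {\it et al.}
\cite{kmr} found numerically a gap of order $gN$, and Ueda and Nakajima
\cite{ng} interpreted the lowest branch as a Nambu-Goldstone mode that
becomes massive. Excitations of the centered vortex were calculated in
Refs.~\cite{kmp,center}. Rigorous work has identified the mean-field
limit of the yrast energy \cite{lsy}. The standard theorems on the
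Bogoliubov spectrum \cite{bog} assume a unique, nondegenerate
condensate, which the present problem does not have.

In this paper we obtain the leading behavior of every low-lying level
over the whole interval. We write the eigenenergies at given
$2\le L\le N$, with multiplicity, as
$L\hbar\omega+g[N(N-L/2-1)+\Delta_j]$, where
$0=\Delta_0<\Delta_1\le\cdots$, and we put
\begin{equation}
\ell=\frac LN,\qquad \nu=\frac{L^{3/2}}{N^{1/2}},\qquad
\kappa=\frac{27}{34},\qquad \gamma=\frac{4\sqrt2}{3}.
\end{equation}
Let $0=\mathcal E_0<\mathcal E_1\le\cdots$ be the eigenvalues of the
two-mode Hamiltonian
\begin{equation}
\kappa\,T^\dagger T,\qquad T=b_3^2+\frac{\gamma}{\sqrt N}\,b_2^3,
\label{T}
\end{equation}
on the $d_L$ states $|n_2,n_3\rangle$ with $2n_2+3n_3=L$. Let
$\Omega_1\le\Omega_2\le\cdots$ be the eigenvalues of the symmetric
tridiagonal matrix with indices $m\ge3$ and entries
\begin{align}
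h_{mm}&=\Big(\frac m2-2+2^{2-m}\Big)\cos^2\theta
+\Big(\frac{m-3}2+(m+1)2^{1-m}\Big)\sin^2\theta,\nonumber\\
h_{m,m+1}&=\sqrt{m+1}\,\Big(2^{1-m}-\frac12\Big)\sin\theta\cos\theta,
\qquad \sin^2\theta=\sqrt\ell .
\label{h}
\end{align}
Throughout, $c$ and $C$ denote positive constants independent of $N$
and $L$. Our results are the following.

(A) {\it If $L^2\le cN$, then $|\Delta_j/\mathcal E_j-1|\le CL^2/N$ for
all $1\le j<d_L$, and all other levels satisfy $\Delta_j\ge cN$.}

(B) {\it For each fixed $j\ge1$ and sufficiently small $\ell$ and
$1/\nu$, both $\Delta_j$ and $\mathcal E_j$ are equal to}
\begin{equation}
\frac{36}{17}\,j\,\frac{L^{3/2}}{N^{1/2}}
\left[1+O\big(\ell^{1/4}+\nu^{-1/2}\big)\right].
\label{ladder}
\end{equation}

(C) {\it If $N\to\infty$ with $L\le N$ and $L/N\to\ell\in(0,1]$, the
levels $\Delta_j/N$ converge, in order and with multiplicity, to the
numbers}
\begin{equation}
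\frac k2+\sum_i n_i\,\Omega_i(\ell),\qquad k,n_i=0,1,2,\ldots .
\label{free}
\end{equation}

The ranges of (A) and (B) overlap. Using (A) when $L^2/N\le\ell^{1/6}$
and (B) otherwise, we get
$\Delta_j=\mathcal E_j[1+O(\ell^{1/6})]$ for each fixed $1\le j<d_L$,
uniformly in $N$. The Hamiltonian (\ref{T}) therefore describes the
entire slowly rotating regime, including the interconversion. The
formula of Refs.~\cite{nu,un,kmr,bjm} results from dropping the second
term of $T$.

The model is that of Ref.~\cite{nu}. The gas is two-dimensional, and
$gN\ll\hbar\omega$, so that only the orbitals $\phi_m=z^m/\sqrt{m!}$
are occupied. We absorb the Gaussian factor into the measure, let $b_m$
annihilate a boson in $\phi_m$, and write $n_m=b_m^\dagger b_m$. The
interaction is $\hat V=2g\sum_{i<j}P^{(0)}_{ij}$, where $P^{(m)}$
projects a pair onto relative AM $m$. The relative AM $L_{ij}$ of all
pairs add up to $(NL-J^\dagger J)/2$, where
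$J=\sum_i\partial_{z_i}=\sum_m\sqrt{m+1}\,b_m^\dagger b_{m+1}$. This
gives the splitting used by Hussein and Vorov \cite{hv},
\begin{gather}
H\equiv\hat V/g-N(N-L/2-1)=W+\tfrac12J^\dagger J,\qquad
W=\sum_{i<j}w_{ij},\label{H}\\
w=L_{12}-2+2P^{(0)}=\sum_{m=4,6,\ldots}(m-2)P^{(m)} .\label{w}
\end{gather}
Equation (\ref{w}) refers to symmetric pair states, and we set $w=0$ on
antisymmetric ones. The $\Delta_j$ are the eigenvalues of $H$. Since
$W$ commutes with $J$ and $J^\dagger$, and $[J,J^\dagger]=N$, they are
the numbers $kN/2$ plus the eigenvalues of $W$ on the intrinsic states
($J\psi=0$) of AM $L-k$. For three bosons with AM $l$ about their
center of mass, Eq.~(\ref{w}) gives
\begin{equation}
W_{123}\equiv w_{12}+w_{13}+w_{23}\ge\tfrac32\,l-6 .
\label{three}
\end{equation}
In particular the nonzero eigenvalues of $W_{123}$ are bounded away
from zero.

We call the total AM of a pair its degree, and let $W^{(\lambda)}$ be
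the part of $W$ that acts on pairs of degree $\lambda$. The kernel
$\mathcal Z$ of $w$ is spanned in degree $\lambda$ by
$(z_1+z_2)^\lambda$ and $z_1z_2(z_1+z_2)^{\lambda-2}$. Thus a pair
state $\zeta$ lies in $\mathcal Z$ exactly when its derivatives
$\partial_{z_1}^i\partial_{z_2}^j\zeta(0)$ are an affine function of
the product $ij$ at fixed $i+j$. Let $\mathcal K$ be the complement of
$\mathcal Z$ among the symmetric states. For $y\in\mathcal K$ we call
the pair annihilator $A(y)=2^{-1/2}\sum\bar y_{ij}b_ib_j$ a {\it
constraint}. If $y$ has degree $\lambda$, then
\begin{equation}
A(y)^\dagger A(y)\le\langle y,w^{-1}y\rangle\,W^{(\lambda)}
\le\tfrac12\|y\|^2\,W^{(\lambda)} .
\label{cs}
\end{equation}
By translation invariance, $[J,A(y)]$ and $[J^\dagger,A(y)]$ are
constraints of degrees $\lambda\pm1$, whose pair vectors have norm
$O(\sqrt\lambda)\|y\|$. Let $e_{ij}$ be the normalized symmetric state
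made from $\phi_i$ and $\phi_j$. For $\lambda\ge4$ the matrix of $w$
between $e_{0\lambda}$ and $e_{1,\lambda-1}$ is
\begin{equation}
\begin{pmatrix}
\lambda/2-2+2^{2-\lambda}&\sqrt\lambda\,(2^{2-\lambda}-1/2)\\
\sqrt\lambda\,(2^{2-\lambda}-1/2)&\lambda/2-2+\lambda2^{2-\lambda}
\end{pmatrix}.
\label{two}
\end{equation}

We shall need the uniqueness of the yrast state. Modulo constraints,
each $b_ib_j$ with $i,j\ge2$ is a combination of $b_0b_{i+j}$ and
$b_1b_{i+j-1}$. A zero mode of $W$ is therefore fixed by its amplitudes
on the Fock states with at most one particle in the orbitals $m\ge2$.
For $L\ge1$ there are $\min(L,N)$ such states. The elementary symmetric
polynomials in $z_i-N^{-1}\sum_pz_p$, of degrees $0,2,3,\ldots,N$, are
zero modes \cite{bert,exact}, and powers of $J^\dagger$ acting on them
already supply this number. Hence there is exactly one intrinsic zero
mode for $2\le L\le N$, and none for $L>N$.

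We first treat small $\ell$, where $n_0\ge N-L$ is large. The spaces
$\mathcal K$ of degrees 4, 5 and 6 have dimensions 1, 1 and 2.
Equation (\ref{two}) then gives
\begin{equation}
W^{(4)}=\tfrac14B_4^\dagger B_4,\qquad
W^{(5)}=\tfrac58B_5^\dagger B_5,\qquad
W^{(6)}=\tfrac{17}{16}B_6^\dagger B_6+\kappa R^\dagger R,
\label{low}
\end{equation}
with the constraints
\begin{align}
B_4&=b_0b_4-2b_1b_3+\sqrt{3/2}\,b_2^2,\nonumber\\
B_5&=b_0b_5-(3/\sqrt5)\,b_1b_4+\sqrt{2/5}\,b_2b_3,\nonumber\\
B_6&=b_0b_6+(-7\sqrt6\,b_1b_5+\sqrt{15}\,b_2b_4+\sqrt5\,b_3^2)/17,
\nonumber\\
R&=b_3^2-(8\sqrt3/9)\,b_2b_4+(\sqrt{30}/9)\,b_1b_5 .
\end{align}
Squares of this kind were completed in Ref.~\cite{un}, where the term
$b_2^\dagger b_4^\dagger b_3^2$ of $R^\dagger R$ was placed in the
remainder. We keep it, and eliminate $b_2b_4$ and $b_1b_5$ exactly:
\begin{align}
S&\equiv b_0R+\tfrac{8\sqrt3}{9}\,b_2B_4-\tfrac{\sqrt{30}}{9}\,b_1B_5
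=b_0b_3^2+\gamma b_2^3+S_1,\label{S}\\
S_1&=-2\sqrt3\,b_1b_2b_3+\sqrt{2/3}\,b_1^2b_4 .\nonumber
\end{align}
This is the origin of $T$.

For $\lambda\ge7$ let $B_\lambda$ be the constraint obtained by
projecting $e_{0\lambda}$ onto $\mathcal K$, normalized so that
$B_\lambda=b_0b_\lambda+r_\lambda$ with $r_\lambda$ containing only
$b_1,\ldots,b_{\lambda-1}$. The weight of $e_{0\lambda}$ at even
relative AM $m$ is $2^{1-\lambda}\binom\lambda m$. Hence the
coefficients of $r_\lambda$ have norm $O(\lambda2^{-\lambda/2})$, and
Eq.~(\ref{cs}) gives $\lambda B_\lambda^\dagger B_\lambda\le
CW^{(\lambda)}$. For $t>0$ define
\begin{equation}
W_t=t\sum_{\lambda\ge4}\lambda B_\lambda^\dagger B_\lambda
+\frac\kappa NS^\dagger S,\qquad H_t=W_t+tJ^\dagger J .
\end{equation}
We claim that there are constants $t_-<1/2<t_+$ such that, for small
$\ell$,
\begin{equation}
(1-C\ell)\,W_{t_-}\le W\le(1+C\ell)\,W_{t_+}.
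\label{comp}
\end{equation}
The same inequalities then hold between $H$ and $H_{t_\pm}$.

By Eq.~(\ref{S}), the norms $\|S\psi\|/\sqrt N$ and $\|R\psi\|$ differ
by at most $C\ell\|R\psi\|+C\sqrt\ell(\|B_4\psi\|+\|B_5\psi\|)$.
Together with Eq.~(\ref{low}) this proves the lower bound, and it
proves the upper bound for degrees up to 6. For $\lambda\ge7$ we use
the three-body inequality
\begin{equation}
b_0^\dagger W^{(\lambda)}b_0\le C\Big[\lambda\,b_0^\dagger
B_\lambda^\dagger B_\lambda b_0
+\sum_{k\ge1}b_k^\dagger W^{(\lambda-k)}b_k\Big],
\label{syz}
\end{equation}
with $C$ independent of $\lambda$. On our states the left side is at
least $(N-L)W^{(\lambda)}$, while $\sum_{k\ge1}b_k^\dagger Wb_k\le LW$.
Summing over $\lambda$ gives
$\sum_{\lambda\ge7}W^{(\lambda)}\le C\sum_{\lambda\ge7}\lambda
B_\lambda^\dagger B_\lambda+C\ell W$, which completes
Eq.~(\ref{comp}).

Both sides of Eq.~(\ref{syz}) are normal ordered, so it suffices to
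prove it for a three-particle state $\chi$ of AM $\lambda$. Let $Z$ be
the expectation of the left side and $Y$ that of the bracket. We first
show that $Y=0$ implies $Z=0$. Let $\chi_{ijk}$ be the derivatives of
$\chi$ at the origin. If $Y=0$, each slice with fixed $k\ge1$ is affine
in $ij$. The arrays $1$, $ij+jk+ki$ and $ijk$ are zero modes.
Subtracting a combination of them, we make $\chi$ vanish at
$(0,1,\lambda-1)$, $(0,2,\lambda-2)$ and $(1,1,\lambda-2)$. The slice
$k=1$, then $k=2$, and then each slice with $3\le k\le\lambda-4$
vanishes at two different values of $ij$, and so vanishes identically.
Since $\lambda\ge7$, only $\chi_{00\lambda}$ is left, and
$B_\lambda b_0\chi=0$ removes it. Thus Eq.~(\ref{syz}) holds for each
$\lambda$ with some constant.

To make the constant uniform, take $\chi$ orthogonal to the zero modes.
By Eq.~(\ref{three}), $\|\chi\|^2\le C\langle W_{123}\rangle\le
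C(Z+Y)$. Substituting $b_0b_j=B_j-r_j$, we find
\begin{equation}
Z\le\lambda\sum_{j\ge\lambda/2}|b_0b_jb_{\lambda-j}\chi|^2
\le CY+C\lambda^32^{-\lambda/2}(Z+Y).
\end{equation}
The last term can be absorbed for large $\lambda$, as required.

We now prove (A). Let $\psi$ be normalized and $E=\langle H\rangle$.
The operator $J-b_0^\dagger b_1$ has norm at most $L$, and $r_\lambda$
has norm $O(\lambda2^{-\lambda/2}L)$. It follows that
\begin{equation}
\Big\langle n_1+\sum_{\lambda\ge4}\lambda n_\lambda\Big\rangle
\le C\,\frac{E+L^2}N,\qquad
\frac{\|S_1\psi\|}{\sqrt N}\le C\Big(\ell\sqrt E+\frac{L^2}N\Big).
\label{apriori}
\end{equation}
Let $\mathcal P$ project onto the states in which only $m=0,2,3$ are
occupied, identified with $|n_2,n_3\rangle$, and let
$\chi=\mathcal P\psi$. Since $n_0/N=1-O(\ell)$ and
$\|b_3^2\chi\|\le\|T\chi\|+\nu$,
\begin{equation}
\big\|N^{-1/2}\mathcal PS\psi-T\chi\big\|
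\le C\big(\ell\|T\chi\|+\ell\sqrt E+L^2/N\big).
\label{PS}
\end{equation}
Consider the span of the lowest $j+1$ eigenvectors of $H$. If
$\Delta_j\le cN$, Eq.~(\ref{apriori}) shows that $\mathcal P$ is
injective on this span, so $j<d_L$. If
$\Delta_j\le\mathcal E_j$, then $E\le CL^2$ on it, and
Eqs.~(\ref{comp}), (\ref{apriori}) and (\ref{PS}) give, by the min-max
principle,
\begin{equation}
\sqrt{\mathcal E_j}\le(1+CL^2/N)\sqrt{\Delta_j}+CL^2/N .
\label{minmax}
\end{equation}
If $\Delta_j>\mathcal E_j$, this inequality is trivial.

For the reverse bound we construct trial states. Take $u_0=1$, $u_1=0$
and arbitrary $u_2,u_3$, and solve $B_\lambda(u)=0$ successively for
$u_4,\ldots,u_L$. The component of $(\sum u_m\phi_m)^{\otimes N}$ with
AM $L$ is annihilated by $b_1$ and by every $B_\lambda$. As $u_2$ and
$u_3$ vary, the projections of these states span the range of
$\mathcal P$. Any vector annihilated by $b_1$ and all $B_\lambda$ has a
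weight of at most $CL^2/N$ outside that range. This applies both to a
trial state $\psi$ and to $S\psi$. Since also $S_1\psi=0$,
Eq.~(\ref{comp}) gives
$\langle W\rangle^{1/2}\le(1+CL^2/N)\sqrt\kappa\,\|T\chi\|+CL^2/N$.
Finally $\|J\psi\|\le L$, so projection onto the intrinsic states
removes a weight of at most $L^2/N$, and it cannot increase
$\langle\psi,W\psi\rangle$. We obtain Eq.~(\ref{minmax}) with
$\Delta_j$ and $\mathcal E_j$ exchanged. The additive errors are also
relative ones, because $TT^\dagger\ge[T,T^\dagger]\ge2$ implies
$\mathcal E_1\ge2\kappa$. This proves (A).

We turn to (B), where the orbitals $m\ge4$ can hold many particles and
$\mathcal P$ is no longer useful. Put $\bar n=2\nu/3$ and
$\Theta=E+\nu$. We first show that for $\nu\ge1$
\begin{equation}
|\langle n_3\rangle-\bar n|\le C\big(\ell^{1/2}+\nu^{-1/2}\big)\Theta .
\label{n3}
\end{equation}
By Eqs.~(\ref{comp}) and (\ref{apriori}), the vector
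$\sigma=(b_0b_3^2+\gamma b_2^3)\psi/\sqrt N$ has norm at most
$C(\sqrt E+\sqrt\ell\,\nu)$. Its second term has norm at most $\bar n$.
Hence $\langle n_3\rangle\le C\Theta$, and then
$\langle L-2n_2\rangle\le C\Theta$ by Eq.~(\ref{apriori}). Multiply the
two terms of $\sigma$ by $(n_3+\bar n+2)^{-1/2}$. Their squared norms
become
\begin{equation}
\Big\langle\frac{n_3^2}{n_3+\bar n}\Big\rangle
\quad\text{and}\quad
\Big\langle\frac{\bar n^2}{n_3+\bar n}\Big\rangle ,
\end{equation}
up to errors $O(1+\sqrt\ell\,\Theta)$. Both are $O(\Theta)$, and the
two norms differ by at most $\|\sigma\|/\sqrt{\bar n}$. The difference
of the displayed quantities is $\langle n_3\rangle-\bar n$, which gives
Eq.~(\ref{n3}). The same proof applies to the two-mode model, with
$\sigma=T\psi$.

In that model, $T$ maps the states of AM $L$ onto those of AM $L-6$,
with a one-dimensional kernel. Thus $\mathcal E_{j+1}$ is the $j$th
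eigenvalue of $\kappa TT^\dagger$ at AM $L-6$, and
$TT^\dagger=T^\dagger T+4n_3+O(1+L^2/N)$. By Eq.~(\ref{n3}), each step
of an induction on $j$ adds $4\kappa\bar n=36\nu/17$. This proves
Eq.~(\ref{ladder}) for $\mathcal E_j$.

To carry this argument over to the full problem we use the
supersymmetric pairing of levels \cite{witten}. By Eq.~(\ref{comp}) it
suffices to treat $H_t$ for fixed $t$. Write
$H_t=\sum D_\alpha^\dagger D_\alpha$, where
\begin{equation}
D_1=\sqrt t\,J,\qquad D_3=\sqrt{\kappa/N}\,S,\qquad
D_\lambda=\sqrt{t\lambda}\,B_\lambda\quad(4\le\lambda\le L).
\end{equation}
We introduce auxiliary fermions $f_1$, $f_3$ and $f_\lambda$, to which
we assign the particle number and AM $(0,1)$, $(3,6)$ and
$(2,\lambda)$. The self-adjoint operator
$\mathcal Q=\sum(f_\alpha^\dagger D_\alpha+f_\alpha D_\alpha^\dagger)$
acts on the finite-dimensional space with totals $(N,L)$. It exchanges
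even and odd fermion numbers, so $\mathcal Q^2$ has the same nonzero
spectrum on the two parts. The dimension of the even part minus that of
the odd part is the coefficient of $q^L$ in
\begin{equation}
\frac{(1-q)(1-q^6)\prod_{\lambda\ge4}(1-q^\lambda)}
{\prod_{m\ge1}(1-q^m)}=\frac{1+q^3}{1-q^2},
\label{index}
\end{equation}
which is 1. The $D_\alpha$ with $\alpha\ge3$ commute, and therefore
\begin{equation}
\mathcal Q^2=H_t+\sum_{\alpha,\beta}f_\alpha^\dagger f_\beta
[D_\alpha,D_\beta^\dagger]
+\sum_{\beta\ge3}\big(f_1^\dagger f_\beta^\dagger[D_1,D_\beta]
+\text{h.c.}\big).
\label{Q2}
\end{equation}
Put $F=N(f_1^\dagger f_1+\sum_{\lambda\ge4}\lambda f_\lambda^\dagger
f_\lambda)$ and $\eta=\ell^{1/4}+\nu^{-1/2}$. We show that in any
normalized state $\Phi$
\begin{equation}
|\langle\mathcal Q^2-M\rangle|\le C\eta\,\langle M+\nu\rangle,\qquad
M=H_t+tF+4\kappa\,n_3f_3^\dagger f_3 .
\label{M}
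\end{equation}

The term $\alpha=\beta=1$ in Eq.~(\ref{Q2}) is
$tN[1+O(\ell)]f_1^\dagger f_1$. The terms coupling $f_1$ to $f_\lambda$
contain the constraints $[J,B_\lambda]$ and $[J^\dagger,B_\lambda]$. By
Eq.~(\ref{cs}) and the Schwarz inequality, their sum is at most
$C\sqrt{\ell\langle W\rangle\langle F\rangle}$. By Eq.~(\ref{S}), the
commutators of $S$ with $J$ and $J^\dagger$ are finite sums of terms
$b_mA(y)$. The terms coupling $f_1$ to $f_3$ are thus at most
$C\langle W\rangle^{1/2}\le C\nu^{-1/2}\langle W+\nu\rangle$. Since
$W\le CH_t$, all these errors are of the allowed size.

For $\alpha,\beta\ge3$ we write the commutators in antinormal order.
The multiple contractions contribute $O(1+\langle F\rangle/N)$, and the
single contractions give
\begin{equation}
\sum_m\|X_m\|^2,\qquad
X_m=\sum_{\beta\ge3}
\Big(\frac{\partial D_\beta}{\partial b_m}\Big)^{\dagger}f_\beta\Phi .
\end{equation}
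The main parts are $\sqrt{t\lambda}\,b_0^\dagger f_\lambda\Phi$ in
$X_\lambda$ and $2\sqrt{\kappa/N}\,b_0^\dagger b_3^\dagger f_3\Phi$ in
$X_3$. Up to a factor $1+O(\ell)$ and an additive $O(1)$, they supply
the remaining terms of $M$. There are three other contributions. The
sum $\sum\sqrt{t\lambda}\,b_\lambda^\dagger f_\lambda\Phi$ in $X_0$ has
squared norm $O(\ell\langle F\rangle)$. So do the terms from the
$r_\lambda$, whose coefficients decay exponentially. The other
derivatives of $S$ are quadratic in $b_1,\ldots,b_4$ and give
$O(L^2/N)=O(\sqrt\ell\,\nu)$. The cross terms with the main parts are
therefore $O(\ell^{1/4}\langle M+\nu\rangle)$, and Eq.~(\ref{M})
follows.

The operator $M$ conserves the fermion occupations, and it is at least
$tN\gg\nu$ when a fermion other than $f_3$ is present. Its low even
levels are thus those of $H_t$ at $(N,L)$. Its low odd levels are those
of $H_t+4\kappa n_3$ at $(N-3,L-6)$, and Eq.~(\ref{n3}) lets us replace
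$n_3$ by $\bar n$. In particular $\mathcal Q^2$ has no odd zero mode,
so by Eq.~(\ref{index}) it has exactly one even zero mode. Its
$(j+1)$th even level then equals its $j$th odd level. For the
eigenvalues $E_j$ of $H_t$ this gives, inductively in $j$,
\begin{equation}
E_{j+1}(N,L)=E_j(N-3,L-6)+4\kappa\bar n+O(\eta\nu).
\end{equation}
Since $H_t\le CH$, we have $E_0=0$, and (B) is proved.

It remains to prove (C), for which it suffices to find the intrinsic
spectrum of $W$. From here on $\ell\in(0,1]$ is the limit of $L/N$. The
proof has five steps.

(i) We begin with the classical zero modes, which are the known
one-vortex condensates \cite{vortex}. If $v\otimes v\in\mathcal Z$ and
$v\ne0$, then $v(s+x)v(s-x)$ is at most quadratic in $x$. Hence $v$ has
at most one zero, and Hadamard's theorem gives
$v=(a+bz)e^{pz+qz^2}$, where $q$ must vanish. Up to a phase and a
rotation, a normalized $v$ is thus a magnetic translate of
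$u^*=\cos\theta\,\phi_0+\sin\theta\,\phi_1$. The translate $u$ with
$\langle u,\partial_zu\rangle=0$ has AM $\sin^4\theta$, which we set
equal to $\ell$. Then $u=\phi_1$ for $\ell=1$. For $\ell<1$ the
components
$u_m\propto(m-1+\ell)(-\sin\theta\cos\theta)^{m}/\sqrt{m!}$ are all
nonzero.

Choose real orthogonal eigenvectors $y_\alpha$ of $w$ spanning
$\mathcal K$, of degrees $\lambda_\alpha$, with $\|y_\alpha\|^2$ equal
to the eigenvalue. Then $W=\sum A_\alpha^\dagger A_\alpha$, where
$A_\alpha=A(y_\alpha)=p_\alpha(b)$ is a quadratic polynomial. Write
$p_{\alpha,m}=\partial p_\alpha/\partial b_m$ and
$\Gamma_{\alpha m}=p_{\alpha,m}(u)$. We define $\Gamma$ on all
square-summable $v$ for which
\begin{equation}
\|\Gamma v\|^2=2\langle u\otimes v,\,w\,u\otimes v\rangle
\end{equation}
is finite. A translation replaces $u$ by $u^*$ here. The resulting form
vanishes on $\phi_0,\phi_1,\phi_2$, and by Eq.~(\ref{two}) it is the
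matrix $h$ on $m\ge3$. Since $h_{mm}\sim m/2$ and
$h_{m,m+1}=O(\sqrt m)$, the spectrum of $h$ is discrete. Moreover the
graph norm of $\Gamma$ is equivalent to
$[\sum(m+1)|v_m|^2]^{1/2}$, before or after the translation. Finite
sequences are therefore a core for $\Gamma$. They are also a core for
$\Gamma^\dagger$, because $\Gamma$ has its maximal domain.

Consider $B_4$, $B_5$ and, for each $\lambda\ge6$, the constraint made
of $b_1b_{\lambda-1}$, $b_2b_{\lambda-2}$ and $b_3b_{\lambda-3}$. Their
differentials at $u^*$ are nonzero multiples of
\begin{equation}
v_4\cos\theta-2v_3\sin\theta,\qquad
v_5\cos\theta-\tfrac3{\sqrt5}v_4\sin\theta,\qquad
v_{\lambda-1}\sin\theta .
\label{diff}
\end{equation}
These vanish together only if $v_m=0$ for all $m\ge3$. Hence
$\Omega_1>0$, and $\Gamma$ has closed range.

(ii) We next characterize this range. Suppose that $\xi$ is square
summable and that
\begin{equation}
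\sum_\alpha q_\alpha(u)\,\xi_\alpha=0
\quad\text{for every polynomial identity}\quad
\sum_\alpha q_\alpha p_\alpha=0 .
\label{rel}
\end{equation}
We claim that $\xi\in{\rm Ran}\,\Gamma$. Write
$\xi_\alpha=\langle y_\alpha,\hat\xi\rangle$ with
$\hat\xi\in\mathcal K$. Condition (\ref{rel}) says that, for each $k$,
the vector $\hat\xi\otimes u^{\otimes k}$ is orthogonal to every vector
whose first pair lies in $\mathcal K$ and whose symmetrization
vanishes. This statement is translation invariant, so we may again
replace $u$ by $u^*$.

Keep only the variables $b_0,\ldots,b_d$, with $d$ large, and the
constraints containing only them. These vanish on a three-dimensional
manifold through $u^*$, namely the truncated series of $(a+bz)e^{pz}$.
By Eq.~(\ref{diff}), $d-2$ of them, say $\tilde p_i$, have independent
differentials. By the Jacobian criterion they generate the rest in the
local ring at $u^*$. Thus any linear combination $p$ of these
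constraints obeys an identity $qp=\sum q_i\tilde p_i$ with
$q(u^*)\ne0$. If the differential of $p$ vanishes at $u^*$,
differentiation gives $q_i(u^*)=0$. Equation (\ref{rel}) then makes
$\hat\xi$ orthogonal to the pair vector of $p$. Since $d$ is arbitrary,
$\hat\xi$ is, degree by degree, the projection onto $\mathcal K$ of
$\sqrt2\,u^*\otimes v$ for some formal series $v$. The matrix
(\ref{two}) is asymptotic to $\lambda/2$ times the identity, so
$\|\xi\|<\infty$ implies $\sum m|v_m|^2<\infty$. This proves the claim.

(iii) We now collect estimates at finite $N$. With
$G_m=[b_m,W]=\sum_\beta p_{\beta,m}(b)^\dagger A_\beta$, we have
\begin{gather}
[A_\alpha,A_\beta^\dagger]=\sum_mp_{\alpha,m}(b)\,
p_{\beta,m}(b)^\dagger-\|y_\alpha\|^2\delta_{\alpha\beta},
\label{ccr}\\
A_\alpha W=WA_\alpha+\sum_mp_{\alpha,m}(b)\,G_m
-\|y_\alpha\|^2A_\alpha,\label{inter}\\
\sum_\alpha\|p_{\alpha,m}(b)\psi\|^2\le2(mN+L)\|\psi\|^2 .
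\label{grad}
\end{gather}
The last bound holds because $w\le\lambda$ in degree $\lambda$. By
duality it also bounds $G_m\psi$, and any tail of the sum over $\beta$
defining it.

Let $\psi$ be a combination of eigenvectors of $W$ with eigenvalues at
most $\Lambda N$. With constants depending on $\Lambda$, we claim that
\begin{gather}
\sum_\alpha\langle A_\alpha^\dagger WA_\alpha\rangle
\le CN\langle W\rangle,\qquad
\sum_\alpha\lambda_\alpha\|A_\alpha\psi\|^2\le C\langle W\rangle,
\label{tail}\\
\sum_m\|G_m\psi\|^2\le(\Lambda N+C)\langle W\rangle .
\label{G}
\end{gather}
As in Knabe's method \cite{knabe}, we expand $W^2$ according to the
overlap of the two pairs. Equal pairs give a nonnegative term, and
disjoint pairs give $\sum A_\alpha^\dagger WA_\alpha$. Each triple
contributes
\begin{equation}
W_{123}^2-w_{12}^2-w_{13}^2-w_{23}^2\ge(l/2-4)\,W_{123},
\end{equation}
by Eq.~(\ref{three}) and $w_{12}^2\le(l-2)w_{12}$. Since
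$\langle W^2\rangle\le\Lambda N\langle W\rangle$, we obtain the first
bound in Eq.~(\ref{tail}) and also
$\langle l\,w_{12}\rangle\le C\langle w_{12}\rangle$. Expressing the
center of mass of the pair through the relative coordinate of the third
particle shows that the degree of the pair is at most
$6l+4z_3\partial_{z_3}$. In the state $w_{12}^{1/2}\psi$ the mean of
$z_3\partial_{z_3}$ is at most $L/(N-2)$, by symmetry. This gives the
second bound. Multiplying Eq.~(\ref{inter}) by $A_\alpha^\dagger$ and
summing over $\alpha$ then gives Eq.~(\ref{G}).

(iv) We take the limit $N\to\infty$ along a free ultrafilter, so that
every bounded numerical sequence converges. Call a sequence of states
{\it tame} if it has particle number $N+r$ and AM $L+r'$, with fixed
integers $r,r'$, and if $\|\psi\|$, $\|J\psi\|$ and
$\langle W\rangle/N$ are bounded. With the limiting inner product, the
tame sequences generate a Hilbert space $\mathcal H$, a direct sum of
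sectors $(r,r')$. The intrinsic sequences with $W\le\Lambda N$ for some
$\Lambda$ span a dense subspace $\mathcal D$. There $W/N$ defines an
operator $\mathsf W$ with self-adjoint closure, and in each sector
$\mathcal D$ is the union of its bounded spectral subspaces.

By Eq.~(\ref{grad}), the operators $b_m/\sqrt N$ and their adjoints
preserve tameness. Their limits $\mathsf b_m$ are bounded, commuting
normal operators. They commute with $\mathsf W$, because
$\|G_m\psi\|=O(N)$. Almost every point $v$ of their joint spectrum
satisfies
\begin{equation}
p_\alpha(v)=0,\qquad\|v\|=1,\qquad\langle v,\partial_zv\rangle=0,
\qquad\sum m|v_m|^2\le\ell .
\end{equation}
These relations follow from $A_\alpha\psi=o(N)$ and $J\psi=o(N)$, and
from the fact that at most $L/d$ particles have $m>d$. The last
relation is in fact an equality. Indeed, Eq.~(\ref{H}) divided by $N^2$
shows that $\langle v\otimes v,P^{(0)}v\otimes v\rangle$ has mean value
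$1-\ell/2$, whereas Eq.~(\ref{w}) shows that it equals
$1-\frac12\sum m|v_m|^2$. By step (i) we conclude that
\begin{equation}
\mathsf b_m=u_m\,\mathsf U\,\mathsf V^m
\label{UV}
\end{equation}
with commuting unitary operators $\mathsf U$ and $\mathsf V$. For
$\ell<1$, $\mathsf U=\mathsf b_0/u_0$ removes one particle and
$\mathsf V=\mathsf U^\dagger\mathsf b_1/u_1$ removes one unit of AM.
For $\ell=1$ we take $\mathsf U=\mathsf b_1$ and $\mathsf V=1$.

(v) Finally we construct the quasiparticles. Let $\psi$ be an intrinsic
sequence with $W\le\Lambda N$, and let $\tau>0$ be numbers with
$\langle W\rangle=O(\tau^2)$. The sequences $A_\alpha\psi/\tau$ are
tame by Eqs.~(\ref{cs}) and (\ref{tail}). Define
\begin{equation}
x_\alpha=\mathsf U^{-2}\mathsf V^{-\lambda_\alpha}
\lim A_\alpha\psi/\tau .
\end{equation}
Equation (\ref{tail}) prevents any loss of norm at large degree, so
$\|x\|^2=\lim\langle W\rangle/\tau^2$. Every identity
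$\sum q_\alpha p_\alpha=0$ holds for the commuting operators $b_m$.
Hence, by Eq.~(\ref{UV}), $x$ satisfies Eq.~(\ref{rel}), and it lies in
${\rm Ran}\,\Gamma\otimes\mathcal H$. Furthermore
$G_m\psi/(\tau\sqrt N)$ converges to
$\mathsf U\mathsf V^m(\Gamma^\dagger x)_m$. With Eq.~(\ref{G}) we get
\begin{equation}
\Omega_1\|x\|^2\le\|\Gamma^\dagger x\|^2\le\Lambda\|x\|^2 .
\end{equation}
Apply this to an eigenvector with a nonzero eigenvalue, however small,
and $\tau^2=\langle W\rangle$. Then $\|x\|=1$, so $\Lambda\ge\Omega_1$.
The kernel of $\mathsf W$ therefore consists only of limits of exact
zero modes. It is one-dimensional in each sector with $L+r'\le N+r$.

Now take $\tau=\sqrt N$ and regard the $x_\alpha$ as operators on
$\mathcal D$. Equation (\ref{inter}) becomes
$x_\alpha\mathsf W=\mathsf Wx_\alpha+(\Gamma\Gamma^\dagger x)_\alpha$.
Equations (\ref{ccr}), (\ref{grad}) and (\ref{tail}) give
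$\sum_\beta\|A_\beta A_\alpha^\dagger\psi\|^2=O(N^2)$, so
$A_\alpha^\dagger\psi/\sqrt N$ is tame as well. Since $\mathsf U$ and
$\mathsf V$ commute with the limits of $A_\alpha/\sqrt N$, we obtain
$[x_\alpha,x_\beta]=0$ and
$[x_\alpha,x_\beta^\dagger]=(\Gamma\Gamma^\dagger)_{\alpha\beta}$ as
forms on $\mathcal D$. Let $\xi^{(i)}$ be real orthonormal eigenvectors
of $\Gamma\Gamma^\dagger$ with eigenvalues $\Omega_i$, and set
$a_i=\Omega_i^{-1/2}\sum_\alpha\xi^{(i)}_\alpha x_\alpha$. Using the
cores found in step (i), we have on $\mathcal D$
\begin{equation}
\mathsf W=\sum_i\Omega_ia_i^\dagger a_i,\qquad
a_i\mathsf W=(\mathsf W+\Omega_i)a_i,\qquad
[a_i,a_j^\dagger]=\delta_{ij},\qquad[a_i,a_j]=0 .
\end{equation}
Each $a_i$ lowers the energy by at least $\Omega_1$, so repeated
lowering of any nonzero vector of $\mathcal D$ ends in
$\ker\mathsf W$. Thus $\mathcal H$ is the Fock space of the $a_i$ built
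on $\ker\mathsf W$.

For $\ell<1$ the $a_i$ preserve each sector. For $\ell=1$ the matrix
$h$ is diagonal, and the operator belonging to the orbital $m$ lowers
$L$ by $m-1$ at fixed $N$. In either case the vacuum needed for a given
set of occupations lies in a sector where it exists and is unique. Each
set therefore occurs exactly once in the sector $(0,0)$, with energy
$\sum n_i\Omega_i$. Away from these energies, the number of intrinsic
eigenvalues of $W/N$ below a given value converges to the corresponding
number for $\mathsf W$. The ultrafilter was arbitrary, so this is an
ordinary limit. Adding the center-of-mass energy $k/2$ proves (C).

We close with some consequences and checks. The second term of $T$ has
norm at most $2\nu/3$, so by (A) the spectrum $27gn(n-1)/34$ holds for
$L\ll N^{1/3}$. By (B) it fails for $L\gg N^{1/3}$, although $L/N$ may
still be arbitrarily small. If $L\to\infty$ at fixed $\nu$ and fixed
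parity, the matrix elements of Eq.~(\ref{T}) converge to those of
\begin{equation}
\frac{27}{34}\,\big(b_3^{\dagger2}+\bar n\big)\big(b_3^2+\bar n\big),
\qquad(-1)^{n_3}=(-1)^L .
\end{equation}
The eigenvalues converge too, since $TT^\dagger\ge4n_3+2$ confines
$n_3$. This is the Kerr oscillator with a two-photon drive \cite{kerr},
in which the quadrupole quanta act as the pump. Its zero mode is the
even or odd superposition of the coherent states
$|\pm i\sqrt{\bar n}\rangle$.

For the level with $n\ge2$ octupole and $k=(L-3n)/2$ quadrupole quanta,
second-order perturbation theory in Eq.~(\ref{T}) gives
\begin{equation}
\mathcal E\simeq\frac{27}{34}n(n-1)\Big\{1+\frac{32}{9N}\Big[
\frac{(k+1)(k+2)(k+3)}{4n-6}-\frac{k(k-1)(k-2)}{4n+2}\Big]\Big\}.
\label{pert}
\end{equation}
Table \ref{tab1} compares this expression with the published energies
at $L=18$. At $N=10000$ the first level lies about $8\%$ above $27/17$,
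and Eq.~(\ref{pert}) reproduces it to $0.2\%$ with no adjustable
parameter.

Results (B) and (C) together imply $\Omega_1\simeq(36/17)\ell^{3/2}$ at
small $\ell$, and this can be checked directly. Setting the first two
expressions in Eq.~(\ref{diff}) to zero gives
$v_5\simeq6\theta^2v_3/\sqrt5$. Minimizing the degree-6 term over $v_6$
leaves $(5/17)\theta^2v_5^2=(36/17)\theta^6v_3^2$, as required. At
$\ell=1$ the $\Omega_i$ are $1,\,9/8,\,11/8,\,55/32,\ldots$, the
single-particle excitation energies of the centered vortex \cite{kmp}
measured from the line $gN(N-L/2-1)$. The proof of (C) also covers
$L=N+r$ for fixed $r>0$. There is no zero mode beyond $L=N$, so
Eq.~(\ref{free}) then holds with the restriction
$k+\sum_{m\ge3}(m-1)n_m\ge r$.

We have not optimized the error exponents in (B), and our proof of (C)
gives no rate of convergence. At fixed $L/N>1$, where further vortices
enter, the yrast state is no longer annihilated by the constraints. The
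spectrum there will require a different starting point.

\begin{table}[h]
\caption{Excitation energies at $L=18$ in units of $g$. In each entry
the first number is the value of Eq.~(\ref{pert}), and the number in
parentheses is quoted from Table IV of Ref.~\cite{nu}. The last column
is the formula of Refs.~\cite{un,kmr,bjm}.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & $N=10000$ & $40000$ & $160000$ & $640000$ & $27n(n-1)/34$\\
\hline
2 & 1.724 (1.721) & 1.622 (1.622) & 1.597 (1.597) & 1.590 (1.590)
& 1.588\\
4 & 9.569 (9.564) & 9.539 (9.538) & 9.532 (9.532) & 9.530 (9.530)
& 9.529\\
6 & 23.83 (23.82) & 23.82 (23.82) & 23.82 (23.82) & 23.82 (23.82)
& 23.82
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
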